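\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem*{th*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fl}{\mathscr F_\Lambda}
\newcommand{\Pl}{\mathscr P_\Lambda}
\newcommand{\indic}{\mathbf 1}

\begin{document}

\title[Finite renormalized energy]{A short proof of the Ge--Sandier criterion for finite Coulombian interaction energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Sandier proved that a separated set of points in the plane has finite renormalized energy if its discrepancy in balls of radius $R$ is $O(R^{1-\varepsilon})$. We prove this, under a weaker hypothesis, by writing the electric field as a telescoping series of explicit convolutions. No elliptic estimate is needed. We also give short proofs of their results on the half-line $\N$ and on $\Z^2$ with a set of linear growth removed.
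\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\R^2$ be a \emph{uniform lattice} in the sense of \cite{GS}, that is, a set such that $\inf_{p\ne q\in\Lambda}|p-q|>0$. We put a unit charge at each of its points and a negative charge of constant density $m\ge0$ on the plane. The energy per unit area of this system was defined by Sandier and Serfaty \cite{SS}. We use the formulation of Ge and Sandier \cite{GS}.

Write $\nu=\sum_{p\in\Lambda}\delta_p$. Let $\Fl$ be the set of vector fields $j\in L^1_{\rm loc}(\R^2)\cap L^2_{\rm loc}(\R^2\setminus\Lambda)$ such that
\begin{equation}\label{eq}
-\dv j=2\pi(\nu-m)
\end{equation}
as distributions on $\R^2$, and let $\Pl$ consist of those which are curl-free on $\R^2$, hence gradients. With $B_R=B(0,R)$, fix smooth cutoffs $\chi_R\ge0$, $R>1$, which equal $1$ on $B_{R-1}$, vanish outside $B_R$ and have uniformly bounded gradients. Setting $\Omega_\eta=\R^2\setminus\bigcup_{p\in\Lambda}B(p,\eta)$, one defines
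\[
W(j,\chi_R)=\limsup_{\eta\to0}\Big(\frac12\int_{\Omega_\eta}\chi_R|j|^2+\pi\log\eta\sum_{p\in\Lambda}\chi_R(p)\Big),
\]
and then
\[
W(j)=\limsup_{R\to\infty}\frac{W(j,\chi_R)}{|B_R|},\qquad
W(\Lambda)=\inf_{j\in\Pl}W(j),\qquad
\tilde W(\Lambda)=\inf_{j\in\Fl}W(j).
\]

The main criterion of \cite{GS} is stated in terms of the discrepancy
\[
D(R)=\sup_{x\in\R^2}\big|\sharp\big(\Lambda\cap B(x,R)\big)-m\pi R^2\big|.
\]

\begin{th*}[{\cite[Theorem 2]{GS}}]
Let $\Lambda$ be uniform. If there are $C\ge 0$ and $\varepsilon\in(0,1)$ such that $D(R)\le CR^{1-\varepsilon}$ for all $R>1$, then $W(\Lambda)<+\infty$.
\end{th*}

The proof in \cite{GS} builds one potential for each dyadic scale. Its oscillation is bounded by integrating the counting function over all radii. Its gradient is then bounded by combining an energy identity, the local maximum estimate \cite[Theorem 8.17]{GT} and an absorption argument.

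We replace these steps with the inequality $\|G*f\|_\infty\le\|G\|_1\|f\|_\infty$. Average the charge successively over balls of radii $2,4,8,\dots$ Each averaging is compensated by a field, namely the convolution of the \emph{already averaged} charge with an explicit gradient. At scale $R$ this gradient has $L^1$ norm $O(R)$ and the averaged charge is $O(R^{-1-\varepsilon})$, so the fields can be summed. The argument only requires $\sum_n2^{-n}D(2^n)<\infty$ (see Theorem~\ref{main}). It consists of Lemmas~\ref{upper} and~\ref{series} and the few lines after the latter.

The other two theorems in the introduction of \cite{GS} also have short proofs (see Theorems~\ref{examples} and~\ref{critical}).

\begin{th*}[{\cite[Theorem 1]{GS}}]
For $m=0$, the energy $\tilde W(\N)$ is finite and $W(\N)$ is not.
\end{th*}

\begin{th*}[{\cite[Theorem 3]{GS}}]
If $A\subset\Z^2$ has at most $CR$ points in each ball of radius $R>1$, then $\tilde W(\Z^2\setminus A)<+\infty$ for $m=1$.
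\end{th*}

For the first, one application of the residue theorem replaces the estimates on a Weierstrass product and the Liouville argument of \cite{GS}. For the second, an explicit field replaces the max-flow/min-cut duality. That duality also gives a bijection of bounded displacement onto $\Z^2$, which we neither use nor recover.

Two ingredients of the main proof come from \cite{GS}. The kernel $G_r$ below is the first step of the proof of Theorem~2 there. Iterated averages, bounded by commuting the convolutions, appear in the proof of Theorem~$2'$, where the fields are assembled from Neumann problems and need not be gradients. Our contribution is to apply that kernel to those averages at every scale. Outside \cite{GS}, the closest argument we know is due to Marks and Unger \cite[Section~4]{MU}. They obtain bounded flows on $\Z^d$ by telescoping averages over dyadic cubes, under a summability condition which goes back to Laczkovich \cite{La}. Their flows are not required to be gradients, whereas this is essential for $W$. For stationary random configurations, criteria for the existence of a stationary field and for finite regularized energy were found by spectral methods in \cite{SWY,HL}. Smearing out point charges is a classical device of Onsager; see \cite{RS} for its use with renormalized energies.

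Theorem numbers and comparisons refer to the arXiv text \cite{GS}. The journal version \cite{GS2} also treats $\R^d$ (see Remark~\ref{dim}); we have not had access to its proofs.

\section{Some properties of $W$}\label{prop}

Let $K(x)=-x/|x|^2$, so that $-\dv K=2\pi\delta_0$. For $r>0$ define
\[
I_r=\frac{\indic_{B_r}}{\pi r^2},\qquad
G_r(x)=\Big(K(x)+\frac{x}{r^2}\Big)\indic_{B_r}(x).
\]
The field $G_r$ is the gradient of $\big(\log\frac r{|x|}+\frac{|x|^2-r^2}{2r^2}\big)\indic_{B_r}$. It is continuous across $\partial B_r$, and $|G_r(x)|\le\indic_{B_r}(x)/|x|$. Hence
\begin{equation}\label{kernel}
-\dv G_r=2\pi(\delta_0-I_r),\qquad \|G_r\|_1\le2\pi r.
\end{equation}

Fix $\rho\in(0,1)$ such that the balls $B(p,\rho)$, $p\in\Lambda$, are disjoint, and let
\[
S_\Lambda(x)=\sum_{p\in\Lambda}G_\rho(x-p),\qquad
g(x)=\sum_{p\in\Lambda}\frac{\indic_{B(p,\rho)}(x)}{|x-p|}.
\]
Then $S_\Lambda$ is curl-free, $|S_\Lambda|\le g$, and
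\begin{equation}\label{sing}
-\dv S_\Lambda=2\pi(\nu-I_\rho*\nu).
\end{equation}

Below, constants are independent of $R>1$, $\eta\in(0,\rho)$ and $p\in\Lambda$. The cutoffs are uniformly bounded, and $\chi_R=\chi_R(p)+O(s)$ on $\partial B(p,s)$. Polar coordinates therefore give
\[
\frac12\int_{B(p,\rho)\setminus B(p,\eta)}\chi_Rg^2=-\pi\chi_R(p)\log\eta+O(1),
\qquad \int_{B(p,\rho)}g^{3/2}=O(1).
\]
Only $O(R^2)$ of the disjoint balls $B(p,\rho)$ meet $B_R$, so that
\begin{equation}\label{self}
\frac12\int_{\Omega_\eta}\chi_Rg^2+\pi\log\eta\sum_{p\in\Lambda}\chi_R(p)=O(R^2),
\qquad \int_{B_R}g^{3/2}=O(R^2).
\end{equation}

\begin{lem}\label{upper}
Let $j=S_\Lambda+h\in\Fl$. If $h$ is bounded, or more generally if $\int_{B_R}|h|^3=O(R^2)$, then $W(j)<+\infty$.
\end{lem}

\begin{proof}
By Young's inequality,
\[
\tfrac12|j|^2\le\tfrac12g^2+g|h|+\tfrac12|h|^2\le\tfrac12g^2+g^{3/2}+2|h|^3+1.
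\]
Multiply by $\chi_R$, integrate over $\Omega_\eta$ and use \eqref{self} to get $W(j,\chi_R)\le CR^2$.
\end{proof}

The following lower bound serves only for the examples of infinite energy. Testing \eqref{eq} against radial functions shows that, for $j\in\Fl$, $x\in\R^2$ and almost every $s>0$,
\begin{equation}\label{flux}
\int_{\partial B(x,s)}|j|\ \ge\ -\int_{\partial B(x,s)}j\cdot \vec n\ =\ 2\pi\big(\nu(B(x,s))-m\pi s^2\big),
\end{equation}
where $\vec n$ is the outer normal.

\begin{lem}\label{lower}
Every $j\in\Fl$ satisfies $W(j,\chi_R)\ge\int_{B_{R-1}}|j|-CR^2$.
\end{lem}

\begin{proof}
Expanding $(|j|-g-1)^2\ge0$ gives
\[
\tfrac12|j|^2\ge|j|+\tfrac12g^2+g(|j|-g)-g-\tfrac12 .
\]
For $p\in\Lambda$ and almost every $s<\rho$, we have $\int_{\partial B(p,s)}\chi_R|j|\ge2\pi\chi_R(p)-Cs$ by \eqref{flux}, while $\int_{\partial B(p,s)}\chi_Rg\le2\pi\chi_R(p)+Cs$. Since $g=1/s$ on this circle, the integral of $\chi_Rg(|j|-g)$ over it is at least $-C$. Thus $\int_{\Omega_\eta}\chi_Rg(|j|-g)\ge-CR^2$. We conclude by using \eqref{self} and $g\le1+g^{3/2}$, and letting $\eta\to0$.
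\end{proof}

\section{A sufficient condition for finite renormalized energy}

\begin{thm}\label{main}
Let $\Lambda$ be uniform and $m\ge0$. Assume that for some sequence of radii $R_n\ge1$,
\begin{equation}\label{sum}
\sum_{n\ge1}\frac{R_{n+1}}{R_n^2}\,D(R_n)<+\infty .
\end{equation}
Then there is a bounded field $h$ such that $S_\Lambda+h\in\Pl$, and $W(\Lambda)<+\infty$.
\end{thm}

If $D(R)\le CR^{1-\varepsilon}$ and $R_n=2^n$, the $n$-th term of \eqref{sum} is at most $2C\,2^{-n\varepsilon}$. So Theorem~\ref{main} contains the criterion of Ge and Sandier. It also applies when $D(R)=O(R/\log^{1+\varepsilon}R)$.

\begin{lem}\label{series}
Let $f_0\in L^\infty(\R^2)$. For $n\ge1$ let $R_n\ge1$ and $f_n=I_{R_n}*f_{n-1}$. If $\sum_{n\ge0}R_{n+1}\|f_n\|_\infty<+\infty$, then
\[
h=\sum_{n\ge0}G_{R_{n+1}}*f_n
\]
is bounded and curl-free, and $-\dv h=2\pi f_0$.
\end{lem}

\begin{proof}
Each term is curl-free, because $G_r$ is. By \eqref{kernel},
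\[
\|G_{R_{n+1}}*f_n\|_\infty\le2\pi R_{n+1}\|f_n\|_\infty,\qquad
-\dv(G_{R_{n+1}}*f_n)=2\pi(f_n-f_{n+1}).
\]
The series thus converges uniformly, and may be differentiated term by term as a distribution. The divergences telescope, and $\|f_n\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $f_0=I_\rho*\nu-m$, which is bounded since the balls $B(p,\rho)$ are disjoint. Convolutions commute, so for $n\ge1$
\[
f_n=(I_\rho*I_{R_1}*\dots*I_{R_{n-1}})*(I_{R_n}*\nu-m).
\]
The first factor is a probability density. The second is bounded in absolute value by $D(R_n)/(\pi R_n^2)$, by the definition of $D$. Hence $\|f_n\|_\infty\le D(R_n)/(\pi R_n^2)$, and by \eqref{sum} Lemma~\ref{series} applies. It gives a bounded curl-free $h$ with $-\dv h=2\pi(I_\rho*\nu-m)$. By \eqref{sing} we have $S_\Lambda+h\in\Pl$, and this field has finite energy by Lemma~\ref{upper}.
\end{proof}

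\begin{rem}\label{dim}
The construction is the same in $\R^d$, with $I_r=\indic_{B_r}/|B_r|$, $G_r=(x/r^d-x/|x|^d)\indic_{B_r}$ and $|\mathbb S^{d-1}|$ in place of $2\pi$. It yields a curl-free solution of the form $S_\Lambda+h$, with $h$ bounded, whenever the discrepancy in balls satisfies $\sum_n2^{-n(d-1)}D(2^n)<\infty$.
\end{rem}

\begin{rem}
Theorem~$2'$ of \cite{GS} asserts that $\tilde W(\Lambda)<+\infty$ if $D(R_n)\le CR_n^{1-\varepsilon}$ along an increasing sequence with $\sum_nR_n^{-\varepsilon}<\infty$. When $R_{n+1}/R_n$ is bounded, Theorem~\ref{main} gives the stronger conclusion $W(\Lambda)<+\infty$.

Some restriction on the gaps must in fact be added to that statement. Take $m=0$, $R_1=2$, $R_{n+1}=R_n^8$ and
\[
\Lambda=\bigcup_{k\ge1}\Lambda_k,\qquad \Lambda_k=R_k\cdot\{1,2,\dots,R_k^2\}^2\subset\Z^2 .
\]
For $k\ge n$ we have $\Lambda_k\subset R_n\Z^2$. Hence $D(R_n)\le9+\sum_{k<n}R_k^4\le9+2R_n^{1/2}$, and the hypothesis holds with $\varepsilon=1/2$. But $B_s$ contains the $R_n^4$ points of $\Lambda_n$ when $s>2R_n^3$. By \eqref{flux}, every $j\in\Fl$ satisfies $\int_{B(0,3R_n^3)}|j|\ge2\pi R_n^7$. The area of this ball is $O(R_n^6)$, so Lemma~\ref{lower} gives $\tilde W(\Lambda)=+\infty$.
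\end{rem}

\section{Lattices of finite and of infinite energy}

We identify $\R^2$ with $\C$ and regard $\N=\{1,2,\dots\}$ and $\Z$ as subsets of the real axis. The next condition is an averaged form of the one in Lindel\"of's theorem on entire functions of exponential type \cite{Le}. The sums $\sum1/p$ play a similar role for random configurations in \cite{SWY}.

\begin{pro}\label{lind}
If $\Lambda$ is uniform and $W(\Lambda)<+\infty$, then
\[
L_\Lambda(R)=\sum_{p\in\Lambda,\ 0<|p|<R}\frac1p\Big(1-\frac{|p|^2}{R^2}\Big)
\]
remains bounded as $R\to\infty$.
\end{pro}

\begin{proof}
Let $j=(j_1,j_2)\in\Pl$ have finite energy. The field $j-\pi mx$ has zero divergence and curl off $\Lambda$, and so does $j-\pi mx-K(x-p)$ in a neighborhood of $p\in\Lambda$. By the Cauchy--Riemann equations and Weyl's lemma,
\[
F(z)=-(j_1-ij_2)+\pi m\bar z
\]
is meromorphic. Its poles are the points of $\Lambda$, and they are simple with residue $1$. Let $c$ be the residue of $F(z)/z$ at $0$. By the residue theorem, the mean of $F$ on a circle $\partial B_r$ which avoids $\Lambda$ is $c+\sum_{0<|p|<r}1/p$. Integrating in $r$, the mean of $F$ on $B_R$ is $c+L_\Lambda(R)$. Since $\bar z$ has mean zero,
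\[
|c+L_\Lambda(R)|\le\frac1{\pi R^2}\int_{B_R}|j|,
\]
and the right-hand side is bounded for large $R$ by Lemma~\ref{lower}.
\end{proof}

We can now recover all the assertions of \cite[Theorem 1]{GS}. Recall that $\tilde W\le W$.

\begin{thm}\label{examples}
Take $m=0$ for $\Z$ and $\N$, and $m=1$ for the other sets.
\begin{itemize}
\item[(i)] $W(\Z^2)$, $W(\Z)$ and $W(\Z^2\setminus\Z)$ are finite.
\item[(ii)] $\tilde W(\N)$ and $\tilde W(\Z^2\setminus\N)$ are finite.
\item[(iii)] $W(\N)=W(\Z^2\setminus\N)=+\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\rho=1/4$. For (i) and (ii), by Lemma~\ref{upper}, it is enough to find $j$ in $\Pl$, respectively $\Fl$, such that $j-S_\Lambda$ is bounded.

(i) If $f$ is bounded, $\Z^2$-periodic and of mean zero, then so is $I_1*f$. Moreover $\|I_1*f\|_\infty\le(1-1/\pi)\|f\|_\infty$, because each ball of radius $1$ contains a unit square, on which $f$ has integral zero. So Lemma~\ref{series} applies to $f_0=I_\rho*\sum_{p\in\Z^2}\delta_p-1$ with $R_n=1$ for all $n$. It gives a suitable field $j_{\Z^2}=S_{\Z^2}+h$.

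For $\Z$ we take $j_\Z=-\nabla\log|\sin\pi z|$, as in \cite{GS}. The associated function $F=\pi\cot\pi z$ is $1$-periodic and bounded as $|\operatorname{Im}z|\to\infty$, so $j_\Z-S_\Z$ is bounded. For $\Z^2\setminus\Z$ take $j_{\Z^2}-j_\Z$.

(ii) By symmetry, the normal component of $j_\Z$ vanishes on the line $\{\operatorname{Re}z=1/2\}$. Hence $j_\N=j_\Z\indic_{\{\operatorname{Re}z>1/2\}}$ belongs to $\mathscr F_\N$, and $j_\N-S_\N$ is bounded. For $\Z^2\setminus\N$ take $j_{\Z^2}-j_\N$.

(iii) We have $L_\N(R)\ge\log R-1$. Also $L_{\Z^2\setminus\N}=-L_\N$, since $\Z^2$ is invariant under $p\mapsto-p$. Apply Proposition~\ref{lind}.
\end{proof}

\section{The critical case}

\begin{thm}\label{critical}
Let $A\subset\Z^2$ satisfy $\sharp(A\cap B(x,R))\le CR$ for all $x\in\R^2$ and $R>1$. Then $\tilde W(\Z^2\setminus A)<+\infty$ for $m=1$.
\end{thm}

\begin{proof}
We send the flux of each point of $A$ into a half-plane facing away from the origin. For $a\in A$, choose a unit vector $e_a$ with $a=|a|e_a$ and let
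\[
K_a(x)=2K(x-a)\,\indic_{\{(x-a)\cdot e_a>0\}} .
\]
For a test function $\varphi$, polar coordinates around $a$ give
\[
\int K_a\cdot\nabla\varphi=-2\int_{\{\theta\in\mathbb S^1:\ \theta\cdot e_a>0\}}\int_0^\infty\partial_s\big(\varphi(a+s\theta)\big)\,ds\,d\theta=2\pi\varphi(a),
\]
that is, $-\dv K_a=2\pi\delta_a$. Moreover $K_a(x)=0$ when $|x|<|a|$. With $\rho=1/4$, the sum
\[
h_A=\sum_{a\in A}I_\rho*K_a
\]
is therefore locally finite, and $-\dv(S_A+h_A)=2\pi\sum_{a\in A}\delta_a$ by \eqref{sing}.

Let $R>1$ and $x\in B_R$. Only the points of $A_R=A\cap B_{R+1}$ contribute to $h_A(x)$, and
\[
|I_\rho*K_a(x)|\le Cw_a(x),\qquad\text{where}\quad w_a(x)=\frac1{1+|x-a|}.
\]
For $k\ge0$, at most $C2^k$ points of $A_R$ satisfy $2^k\le1+|x-a|<2^{k+1}$, and none does if $2^k>4R$. Thus $\sum_{a\in A_R}w_a(x)^{3/4}\le CR^{1/4}$. By H\"older's inequality, on $B_R$,
\[
|h_A|^3\le C\Big(\sum_{a\in A_R}w_a^{3/4}\Big)^2\sum_{a\in A_R}w_a^{3/2}\le CR^{1/2}\sum_{a\in A_R}w_a^{3/2}.
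\]
The last sum has at most $CR$ terms, each with integral at most $CR^{1/2}$ on $B_R$. Hence $\int_{B_R}|h_A|^3\le CR^2$.

Finally, let $j_{\Z^2}=S_{\Z^2}+h$, with $h$ bounded, be the field constructed for Theorem~\ref{examples}. For $\Lambda=\Z^2\setminus A$, the field
\[
j_{\Z^2}-(S_A+h_A)=S_\Lambda+(h-h_A)
\]
belongs to $\Fl$, and it has finite energy by Lemma~\ref{upper}.
\end{proof}

\end{document}
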